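\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\cdF}{\mathsf{cd}_{\mathcal F}}
\newcommand{\Or}{\mathcal{O}_{\mathcal F}(G)}
\newcommand{\uZ}{\underline{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The subgroup theorem in Bredon dimension $2$]{A Short Proof of the Subgroup Theorem for Relatively Hyperbolic Groups of Bredon Cohomological Dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Pedroza extended Gersten's theorem on $FP_2$ subgroups of $2$-dimensional hyperbolic groups to relatively hyperbolic groups of Bredon cohomological dimension $2$. We give a short proof of this extension. The dimension hypothesis provides an equivariant linear map that fills cycles by triples of vertices of a fine hyperbolic graph. The finiteness hypothesis provides a cocompact subgraph whose cycles use only finitely many orbits of triples. That subgraph is then hyperbolic. Beyond the definitions, the only result used is the comparison theorem for projective resolutions.
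\end{abstract}

\maketitle

\section{Introduction}

Gersten proved that if $G$ is a hyperbolic group with $\cd(G)\leq 2$, then every subgroup of $G$ of type $FP_2$ is hyperbolic~\cite[Theorem 5.4]{Ge96}. Mart\'inez-Pedroza~\cite{MP17} found the corresponding statement for relatively hyperbolic groups, in which the dimension and the finiteness condition are both measured relative to the parabolic subgroups. The purpose of this article is to prove his theorem directly from the definitions.

\begin{definition}[Bowditch~\cite{Bo12}]\label{def:rh}
A graph is \emph{fine} if, for each $n$, each edge lies on only finitely many circuits of length $n$. Let $\mc P$ be a finite collection of subgroups of $G$. We say that $G$ is \emph{hyperbolic relative to $\mc P$} if it acts on a connected fine hyperbolic graph so that
\begin{enumerate}
\item the edges have finite stabilizers and fall into finitely many orbits, and
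\item the members of $\mc P$ are pairwise non-conjugate vertex stabilizers, and every infinite vertex stabilizer is conjugate to one of them.
\end{enumerate}
\end{definition}

A \emph{family} is a non-empty set of subgroups that contains all subgroups and conjugates of its members. Following~\cite{MP17}, we call $G$ \emph{hyperbolic relative to a family $\mc F$} if it is hyperbolic relative to some finite collection that generates $\mc F$. For $H\leq G$, put $\mc F\cap H=\{K\cap H\colon K\in\mc F\}$. The Bredon dimension $\cdF$ and the property $FP_{2,\mc F}$ are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\cite[Theorem 1.3]{MP17}\label{thm:main}
Suppose that $G$ is hyperbolic relative to a family $\mc F$, that every finite subgroup of $G$ belongs to $\mc F$, and that $\cdF(G)\leq 2$. Then every subgroup $H\leq G$ of type $FP_{2,\mc F\cap H}$ is hyperbolic relative to $\mc F\cap H$.
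\end{theorem}

\begin{remark}
As in~\cite[Definition 1.9]{MP15}, finite generation is not part of Definition~\ref{def:rh}. The conclusion of the theorem has to be read this way, because every parabolic subgroup $H$, finitely generated or not, is of type $FP_{2,\mc F\cap H}$. For finitely generated groups the definition is the one in~\cite{MP17}.
\end{remark}

\subsection{Earlier proofs}

The argument in~\cite{MP17} starts from the existence of a cocompact classifying space for $\mc F$, a theorem of Mart\'inez-Pedroza and Przytycki~\cite{MaPr}. It realizes $FP_{1,\mc F}$ geometrically, develops a relative homological Dehn function and proves its invariance. It then makes a module of cycles of $G$ free, retracts it onto a module of cycles of $H$, and bounds the distortion. Finally it recovers fineness and hyperbolicity from a linear isoperimetric inequality by means of~\cite[Corollary 3.3]{MP15}. Gersten's theorem has since been extended to other coefficient rings by Arora and Mart\'inez-Pedroza~\cite{AM}, Petrosyan and Vankov~\cite{PV}, and Bader, Kropholler and Vankov~\cite{BKV}. Their proofs also use a retraction between modules of cycles.

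We keep Gersten's idea that in dimension two a linear isoperimetric inequality passes to subgroups, but use none of the results just listed. The main change is to fill cycles by \emph{arbitrary triples of vertices}. The complex of all tuples of vertices is a free Bredon resolution for $G$ and for $H$ at once, so there is no space or resolution to construct. The graph for $H$ is found inside the graph for $G$, so its fineness and the finiteness of its edge stabilizers are automatic.

\subsection{Three propositions}

For a set $V$, let $C_n(V)$ be the free abelian group on $V^{n+1}$, with its $\ell_1$-norm $\|\cdot\|$ and the boundary map
\[\partial(v_0,\dots,v_n)=\sum_{i=0}^n(-1)^i(v_0,\dots,\widehat{v_i},\dots,v_n).\]
Let $Z_n(V)\subseteq C_n(V)$ be the kernel of $\partial$ if $n\geq1$, and the kernel of the augmentation if $n=0$. A path $c=(v_0,\dots,v_n)$ in a graph with vertex set $V$ has length $|c|=n$ and determines the chain $[c]=\sum_{i<n}(v_i,v_{i+1})$. If $c$ is closed, then $[c]\in Z_1(V)$.

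In the first two propositions, $G$ acts on a connected graph $\Gamma$ with vertex set $V$, and $\mc F$ is the family of subgroups of $G$ that fix a vertex.

\begin{proposition}\label{prop:subgraph}
If $H\leq G$ is of type $FP_{2,\mc F\cap H}$, then $\Gamma$ has a connected $H$-invariant subgraph $\Delta$, with finitely many $H$-orbits of vertices and edges, such that
\begin{enumerate}
\item every $K\in\mc F\cap H$ fixes a vertex of $\Delta$, and
\item some finitely generated $\Z H$-submodule $L\subseteq Z_1(V)$ contains $[c]$ for every closed path $c$ in $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:filling}
Suppose that $\Gamma$ is fine and hyperbolic, that it has finitely many $G$-orbits of edges, and that $\cdF(G)\leq2$. Then there are a $\Z G$-homomorphism $s\colon Z_1(V)\to C_2(V)$ and a constant $A$ such that $\partial s=\mathrm{id}$ and $\|s[c]\|\leq A|c|$ for every closed path $c$ in $\Gamma$.
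\end{proposition}

\begin{proposition}\label{prop:criterion}
Let $\Delta$ be a connected graph with vertex set $W$, and let $A,R\geq0$. Suppose that for every closed path $c$ in $\Delta$ there is $\mu\in C_2(W)$, supported on triples of diameter at most $R$, with $\partial\mu=[c]$ and $\|\mu\|\leq A|c|$. Then $\Delta$ is hyperbolic.
\end{proposition}

Criteria like Proposition~\ref{prop:criterion} are known; see~\cite[Theorem 6.3]{Ge96}, \cite{KK} and~\cite[Section 2]{MPSV}. The last of these also works with tuples of vertices. We include a one-page proof which needs no analysis of cases.

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\mc P$ be a collection generating $\mc F$ and $\Gamma$ a graph as in Definition~\ref{def:rh}, with vertex set $V$. Every member of $\mc F$ fixes a vertex. Conversely, a vertex stabilizer is finite or conjugate to a member of $\mc P$, and so lies in $\mc F$. Thus $\mc F$ is the family of subgroups that fix a vertex. Take $\Delta$ and $L$ from Proposition~\ref{prop:subgraph}, and $s$ and $A$ from Proposition~\ref{prop:filling}. Let $W$ be the vertex set of $\Delta$.

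There is an $H$-map $\rho\colon V\to W$ which is the identity on $W$. Indeed, for a representative $v$ of each $H$-orbit in $V\setminus W$, choose $w\in W$ fixed by the stabilizer $H_v\in\mc F\cap H$, and put $\rho(hv)=hw$. Write $\rho$ also for the induced chain map $C_*(V)\to C_*(W)$, which does not increase norms. For a closed path $c$ in $\Delta$, the chain $\mu=\rho s[c]$ satisfies
\[\partial\mu=\rho[c]=[c]\qquad\text{and}\qquad\|\mu\|\leq A|c|.\]
All these chains lie in the finitely generated $\Z H$-module $\rho s(L)$. Hence the triples occurring in them belong to finitely many $H$-orbits, and so have uniformly bounded diameter in the path metric of $\Delta$. By Proposition~\ref{prop:criterion}, $\Delta$ is hyperbolic.

As a subgraph of $\Gamma$, the graph $\Delta$ is fine and has finite edge stabilizers. Let $\mc Q$ consist of one representative of each $H$-conjugacy class of $H$-stabilizers of vertices of $\Delta$. Then $\mc Q$ is finite and $H$ is hyperbolic relative to $\mc Q$. The members of $\mc Q$ lie in $\mc F\cap H$, and they generate this family by Proposition~\ref{prop:subgraph}(1).
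\end{proof}

\subsection{Outline}
Section~\ref{sec:prelim} fixes the definitions and records the one homological lemma that we need. Propositions~\ref{prop:subgraph}, \ref{prop:filling} and~\ref{prop:criterion} are proved in Sections~\ref{sec:finiteness}, \ref{sec:filling} and~\ref{sec:hyperbolic}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are simplicial. This loses no generality in Definition~\ref{def:rh}: in a fine graph only finitely many edges join two distinct vertices, so loops can be deleted and parallel edges merged. A \emph{path} is a finite sequence of vertices in which consecutive terms are adjacent, and $\bar p$ denotes the reverse of a path $p$. A connected graph with path metric $d$ is \emph{hyperbolic} if there is $\delta\geq0$ such that
\begin{equation}\label{eq:four}
d(a,b)+d(x,y)\leq\max\{d(a,x)+d(b,y),\ d(a,y)+d(b,x)\}+\delta
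\end{equation}
for all vertices $a,b,x,y$. This is Gromov's four-point definition; for its equivalence with the slim triangles condition see~\cite[III.H.1.22]{BH}.

\subsection{Modules over the orbit category}

We recall the standard definitions; see~\cite{Lu89} or~\cite{Fl}. The category $\Or$ has as objects the $G$-sets $G/K$ with $K\in\mc F$, and as morphisms the $G$-maps. An \emph{$\Or$-module} is a contravariant functor $M$ from $\Or$ to abelian groups. These modules form an abelian category in which exactness is tested on each component $M[G/K]$. The constant module with value $\Z$ is denoted by $\uZ$.

A $G$-set $S$ whose stabilizers lie in $\mc F$ defines the \emph{free} module $\Z[\cdot,S]$, whose component at $G/K$ is the free abelian group on the fixed set $S^K$. Free modules are projective. A module is \emph{finitely generated} if it is a quotient of some $\Z[\cdot,S]$ where $S$ has finitely many orbits. The component $M[G/1]$ is a $\Z G$-module. If $M$ is finitely generated, then $M[G/1]$ is a quotient of $\Z[S]$, and so is finitely generated over $\Z G$.

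We write $\cdF(G)\leq2$ if $\uZ$ has a projective resolution $P_*$ with $P_n=0$ for $n>2$. The group $G$ is \emph{of type $FP_{2,\mc F}$} if $\uZ$ has a projective resolution in which $P_0$, $P_1$ and $P_2$ are finitely generated.

\subsection{The standard resolution}

Both hypotheses of Theorem~\ref{thm:main} enter through the following lemma. The resolution in its proof is a version of the standard resolution, compare~\cite{Fl}.

\begin{lemma}\label{lem:comparison}
Let $V$ be a non-empty $G$-set and $\mc F$ the family of subgroups that fix a point of $V$. Let $P_*$ be a projective resolution of $\uZ$ over $\Or$, and put $Q_n=P_n[G/1]$. Then there are $\Z G$-homomorphisms
\[\alpha\colon C_n(V)\to Q_n,\qquad\beta\colon Q_n\to C_n(V),\qquad\eta\colon C_n(V)\to C_{n+1}(V)\qquad(n\geq0)\]
with the following property. For every $z\in Z_n(V)$ there is $x\in Q_{n+1}$ with $\partial x=\alpha z$, and every such $x$ satisfies
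\begin{equation}\label{eq:key}
z=\partial(\beta x+\eta z).
\end{equation}
\end{lemma}

\begin{proof}
The stabilizers of $V^{n+1}$ lie in $\mc F$, so the module $\Z[\cdot,V^{n+1}]$ is free. Its component at $G/K$ is $C_n(V^K)$. For $K\in\mc F$ the set $V^K$ contains a point $v$, and the cone $(v_0,\dots,v_n)\mapsto(v,v_0,\dots,v_n)$ contracts the augmented complex $C_*(V^K)\to\Z$. Hence these modules form a projective resolution of $\uZ$.

In any abelian category, two projective resolutions of the same object are homotopy equivalent by chain maps that lift the identity~\cite[Theorem 2.2.6]{We}. Evaluating at $G/1$, we obtain augmentation-preserving chain maps $\alpha,\beta$ and a homotopy $\eta$ with $\mathrm{id}-\beta\alpha=\partial\eta+\eta\partial$, where the last term is absent in degree $0$. Let $z\in Z_n(V)$. Since $Q_*\to\Z$ is exact, $\alpha z$ is a boundary. If $\alpha z=\partial x$, then $z=\beta\partial x+\partial\eta z=\partial(\beta x+\eta z)$.
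\end{proof}

\section{Finiteness properties}\label{sec:finiteness}

The following argument is a form of the easy direction of Brown's criterion~\cite{Br87}, whose Bredon version is due to Fluch and Witzel~\cite{FW}.

\begin{proof}[Proof of Proposition~\ref{prop:subgraph}]
The family $\mc F\cap H$ consists of the subgroups of $H$ that fix a point of $V$. So Lemma~\ref{lem:comparison} applies to the $H$-set $V$ and a resolution $P_*$ with $P_0,P_1,P_2$ finitely generated. If $n\in\{0,1\}$ and $M\subseteq C_n(V)$ is a finitely generated $\Z H$-submodule, then~\eqref{eq:key} gives
\begin{equation}\label{eq:fg}
M\cap Z_n(V)\subseteq\partial(\beta Q_{n+1}+\eta M),
\end{equation}
and the right-hand side is a finitely generated $\Z H$-submodule of $Z_n(V)$.

Since $P_0$ is finitely generated, there is an epimorphism $\Z[\cdot,S]\to\uZ$, where the $H$-set $S$ has finitely many orbits and stabilizers in $\mc F\cap H$. Evaluating at $H/K$ shows that $S^K\neq\emptyset$ for every $K\in\mc F\cap H$. Each stabilizer of $S$ fixes a point of $V$, so there is an $H$-map $S\to V$. Its image $W_0$ has finitely many $H$-orbits, and every $K\in\mc F\cap H$ fixes a point of $W_0$.

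By~\eqref{eq:fg} with $M=C_0(W_0)$, there are $z_1,\dots,z_r\in Z_0(V)$ whose $\Z H$-span contains $w-w'$ for all $w,w'\in W_0$. Choose a finite connected subgraph $Y\subseteq\Gamma$ containing the supports of the $z_i$ and a point of each $H$-orbit in $W_0$. Put $\Delta=\bigcup_{h\in H}hY$. This graph has finitely many orbits of vertices and edges, and it contains $W_0$, so (1) holds.

Each $z_i$ is the boundary of an integral combination of edges of $Y$. Hence each difference $w-w'$ is the boundary of an integral combination of edges of $\Delta$, which means that $W_0$ lies in a single component of $\Delta$. Every $hY$ is connected and meets $W_0$, so $\Delta$ is connected. Finally, (2) follows from~\eqref{eq:fg} with $M\subseteq C_1(V)$ spanned by the ordered pairs of vertices that are adjacent in $\Delta$.
\end{proof}

\section{An equivariant linear filling}\label{sec:filling}

The norm estimate below is Dehn's shortening argument, compare~\cite[III.H.2]{BH}.

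\begin{proof}[Proof of Proposition~\ref{prop:filling}]
Apply Lemma~\ref{lem:comparison} to a resolution with $P_3=0$. Then $\partial\colon Q_2\to Q_1$ is injective, so
\[s(z)=\beta\,\partial^{-1}\alpha z+\eta z\]
defines a $\Z G$-homomorphism $Z_1(V)\to C_2(V)$. By~\eqref{eq:key}, $\partial s=\mathrm{id}$.

Let $\delta$ be as in~\eqref{eq:four} and fix an integer $k>\delta$. We first bound $\|s[c]\|$ for closed paths with $|c|\leq4k$. Cutting at repeated vertices writes $[c]$ as a sum of at most $4k$ terms $[c_i]$, where each $c_i$ is a circuit of length at most $4k$ or has the form $(u,v,u)$. Since $\Gamma$ is fine and has finitely many orbits of edges, such paths $c_i$ fall into finitely many $G$-orbits. As $s$ is equivariant, there is a constant $B$ with $\|s[c]\|\leq B$ whenever $|c|\leq4k$.

We now prove $\|s[c]\|\leq2B|c|$ for all closed paths, by induction on $|c|$. We may assume that $c=(v_0,\dots,v_n)$ has length $n>4k$. Fix a vertex $o$. After a cyclic shift, which does not change $[c]$, the vertex $v_k$ is at least as far from $o$ as every other vertex of $c$. Then~\eqref{eq:four} gives
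\[d(v_0,v_{2k})+d(v_k,o)\leq k+d(v_k,o)+\delta,\]
so $d(v_0,v_{2k})<2k$. Replace the subpath $q=(v_0,\dots,v_{2k})$ of $c$ by a geodesic $p$ with the same endpoints. The resulting closed path $c'$ is shorter than $c$, and
\[[c]=[c']+[q\bar p]-[p\bar p].\]
The closed paths $q\bar p$ and $p\bar p$ have length less than $4k$. Therefore $\|s[c]\|\leq2B|c'|+2B\leq2B|c|$, and we take $A=2B$.
\end{proof}

\section{Hyperbolic graphs}\label{sec:hyperbolic}

In this section we prove Proposition~\ref{prop:criterion}. Distances are measured in $\Delta$. The proof combines three known devices. The first is to measure the area enclosed by a loop by an integral $\oint f\,dg$ of Lipschitz functions, as in Wenger~\cite{Wen}. The second is the farthest-point argument from the proof of the Morse lemma~\cite[III.H.1.7]{BH}. The third is that stability of $(3,0)$-quasigeodesics implies hyperbolicity, as in Masur and Minsky~\cite[Lemma 7.2]{MM}.

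\begin{step}\label{step:stokes}
Let $f\colon W\to\R$ be $1$-Lipschitz and $g\colon W\to\R$ be $3$-Lipschitz. Define a homomorphism $\omega\colon C_1(W)\to\R$ by $\omega(u,v)=f(u)\,(g(v)-g(u))$. Then $|\omega[c]|\leq3AR^2|c|$ for every closed path $c$.
\end{step}

\begin{proof}
Expanding gives
\[\omega(\partial(u,v,w))=(f(v)-f(u))\,(g(w)-g(v)).\]
On a triple of diameter at most $R$ this has absolute value at most $3R^2$. With $\mu$ as in the hypothesis, $|\omega[c]|=|\omega(\partial\mu)|\leq3R^2\|\mu\|\leq3AR^2|c|$.
\end{proof}

Call a path $p=(p_0,\dots,p_n)$ \emph{taut} if $|i-j|\leq3d(p_i,p_j)$ for all $i,j$. Put $E=84AR^2$.

\begin{step}\label{step:morse}
If $p$ is taut and $q$ is a geodesic with the same endpoints, then every vertex of $p$ is within distance $E$ of $q$.
\end{step}

\begin{proof}
Let $p_t$ be a vertex of $p$ farthest from $q$, and let $D$ be its distance from $q$. Since $p_0$ and $p_n$ lie on $q$, we have $D\leq t\leq n-D$. Put $i=\max\{0,t-6D\}$ and $j=\min\{n,t+6D\}$. Join each of $p_i,p_j$ to a nearest vertex of $q$ by a geodesic. These two geodesics have length at most $D$. Each of them either is a single vertex of $q$ or, by tautness, starts at distance at least $2D$ from $p_t$. So both stay at distance at least $D$ from $p_t$, as does $q$.

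Their endpoints on $q$ are at most $14D$ apart. Hence the subpath $(p_i,\dots,p_j)$, the two geodesics and a segment of $q$ form a closed path $c$ with $|c|\leq28D$. Define
\[f(v)=\max\{0,\,D-d(v,p_t)\},\qquad g(v)=\min_{0\leq l\leq n}\bigl(l+3d(v,p_l)\bigr).\]
Then $f$ is $1$-Lipschitz and vanishes on $q$ and on the two geodesics. The function $g$ is $3$-Lipschitz, and $g(p_l)=l$ for all $l$ by tautness. Since $i\leq t-D$ and $j\geq t+D$,
\[\omega[c]=\sum_{l=i}^{j-1}f(p_l)\geq\sum_{|l-t|<D}(D-|l-t|)=D^2.\]
Step~\ref{step:stokes} gives $D^2\leq3AR^2\cdot28D$, and so $D\leq E$.
\end{proof}

\begin{step}
The inequality~\eqref{eq:four} holds in $\Delta$ with $\delta=4E$.
\end{step}

\begin{proof}
Let $a,b,x,y$ be vertices and $q$ a geodesic from $x$ to $y$. Let $a'$ and $b'$ be vertices of $q$ nearest to $a$ and to $b$. Since~\eqref{eq:four} is symmetric in $a$ and $b$, we may assume that $x,a',b',y$ occur in this order along $q$.

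Consider a geodesic from $a$ to $a'$, followed by the segment of $q$ from $a'$ to $y$. This path is taut. Indeed, both pieces are geodesics, and if $u$ is on the first piece and $v$ on the second, then $d(u,a')\leq d(u,v)$ by the choice of $a'$, whence
\[d(u,a')+d(a',v)\leq2d(u,a')+d(u,v)\leq3d(u,v).\]
By Step~\ref{step:morse}, the vertex $a'$ is within $E$ of a geodesic from $a$ to $y$. The same reasoning applies to $b$, $b'$ and $x$. Thus
\[d(a,a')+d(a',y)\leq d(a,y)+2E,\qquad d(b,b')+d(b',x)\leq d(b,x)+2E.\]
The order of the points on $q$ gives $d(a',b')+d(x,y)=d(a',y)+d(b',x)$. Therefore
\begin{align*}
d(a,b)+d(x,y)&\leq d(a,a')+d(b,b')+d(a',b')+d(x,y)\\
&\leq d(a,y)+d(b,x)+4E.\qedhere
\end{align*}
\end{proof}

This proves Proposition~\ref{prop:criterion} and completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AM}
S.~Arora and E.~Mart\'inez-Pedroza, \emph{Subgroups of word hyperbolic groups in rational dimension 2}, arXiv:1811.09220.

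\bibitem{BKV}
S.~Bader, R.~Kropholler and V.~Vankov, \emph{Subgroups of word hyperbolic groups in dimension 2 over arbitrary rings}, arXiv:2405.19866.

\bibitem{Bo12}
B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Br87}
K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{Fl}
M.~Fluch, \emph{On Bredon (co-)homological dimensions of groups}, arXiv:1009.4633.

\bibitem{FW}
M.~Fluch and S.~Witzel, \emph{Brown's criterion in Bredon homology}, arXiv:1206.0962.

\bibitem{Ge96}
S.~M. Gersten, \emph{Subgroups of word hyperbolic groups in dimension 2}, J. London Math. Soc. (2) \textbf{54} (1996), 261--283.

\bibitem{KK}
D.~Kielak and P.~Kropholler, \emph{Isoperimetric inequalities for Poincar\'e duality groups}, arXiv:2008.07812.

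\bibitem{Lu89}
W.~L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem{MP15}
E.~Mart\'inez-Pedroza, \emph{A note on fine graphs and homological isoperimetric inequalities}, arXiv:1501.01259.

\bibitem{MP17}
E.~Mart\'inez-Pedroza, \emph{Subgroups of relatively hyperbolic groups of Bredon cohomological dimension 2}, arXiv:1508.04865.

\bibitem{MaPr}
E.~Mart\'inez-Pedroza and P.~Przytycki, \emph{Dismantlable classifying space for the family of parabolic subgroups of a relatively hyperbolic group}, J. Inst. Math. Jussieu \textbf{18} (2019), 329--345.

\bibitem{MM}
H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{MPSV}
F.~Milizia, N.~Petrosyan, A.~Sisto and V.~Vankov, \emph{Cohomological characterisation of hyperbolicity}, arXiv:2409.18871.

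\bibitem{PV}
N.~Petrosyan and V.~Vankov, \emph{Hyperbolicity and bounded-valued cohomology}, Math. Ann. \textbf{390} (2024), 4701--4727.

\bibitem{We}
C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge Stud. Adv. Math. 38, Cambridge University Press, 1994.

\bibitem{Wen}
S.~Wenger, \emph{Characterizations of metric trees and Gromov hyperbolic spaces}, arXiv:math/0603539.

\end{thebibliography}

\end{document}
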